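\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\col}{\operatorname{col}}

\begin{document}

\title[Genus one bridge number]
{The genus one bridge number\\ of tunnel number one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the genus one bridge number of a tunnel number one knot
from the cabling sequence of a regular tunnel. It is the value at $(1,1)$
of the Fibonacci function of the tunnel, provided that neither of two
specified knots in the sequence is a torus knot. Under the same hypothesis
the tunnel can be levelled in a bridge torus of minimal bridge number.
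In the remaining case we obtain bounds.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$. A Heegaard surface of genus $g$ is a
{\it $(g,n)$-splitting\/} of $K$ if $K$ meets each of the two handlebodies
in $n\ge 1$ arcs which are simultaneously parallel into the boundary.
The least such $n$ is the {\it genus $g$ bridge number\/} $b_g(K)$.
Thus $b_0$ is the classical bridge number, and the $(1,1)$-knots are those
with $b_1=1$. A {\it $(2,0)$-splitting\/} of $K$ is a genus two Heegaard
splitting $S^3=W_1\cup W_2$ such that $W_1$ is a regular neighborhood of the
union of $K$ and an arc. The arc, taken up to isotopy and slides, is
an {\it unknotting tunnel\/} of $K$, or a {\it tunnel\/} for short.

How is a tunnel related to the splittings of genus zero and one?
In genus zero, H. Goda, M. Scharlemann and A. Thompson \cite{GST} levelled
every tunnel in a minimal bridge sphere, and S. Cho and D. McCullough
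\cite{CM3} deduced a recursive formula for $b_0$, which we recall below.
In genus one, H. Goda and C. Hayashi \cite{GH} treated the case $n=1$.
They proved that, apart from two special configurations, a tunnel of a
$(1,1)$-knot either comes from a $(1,1)$-splitting or can be levelled in
the given torus. J. Johnson \cite[Question 20]{J} asked whether tunnels can
be levelled in an unknotted torus in general.

The number $b_1$ has been much harder to control than $b_0$.
Tunnel number one knots with $b_1\ge 2$ were found in \cite{MR} and
\cite{MSY}; see also \cite{E}. Arbitrarily large values were obtained from
Hempel distance in \cite{JT} and \cite{MMS}, and from twisting in \cite{BGL}
and \cite{BTZ}. For large $b_1$ these methods give estimates, and
not the value. In this paper we determine the value.

We use the description of all tunnels in \cite{CM1}.
Fix a genus two Heegaard splitting $S^3=W_1\cup_H W_2$.
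For a non-separating disk $\tau$ in $W_1$, let $K_\tau$ be the core of the
solid torus obtained by cutting $W_1$ along $\tau$. Then $\tau$ is the cocore
of a tunnel of $K_\tau$, and every tunnel arises in this way.
We identify the tunnel with the disk. The disk $\tau$ is {\it primitive\/}
if $K_\tau$ is trivial. We call $\tau$ {\it toric\/} if $K_\tau$ is
trivial or a torus knot.

A non-primitive disk $\tau$ has a {\it cabling sequence\/}
$\tau_0,\tau_1,\dots,\tau_n=\tau$ of non-primitive disks.
Each $\tau_i$ is disjoint from a pair of disjoint disks, called its
{\it principal pair}. The principal pair of $\tau_0$ consists of primitive
disks, and $K_{\tau_0}$ is a $2$-bridge knot. For $i\ge1$ the principal pair
of $\tau_i$ consists of $\tau_{i-1}$ and one member of the principal pair of
$\tau_{i-1}$. A tunnel comes from a $(1,1)$-splitting if and only if its
principal pair contains a primitive disk. Otherwise it is called
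{\it regular}.

Suppose that $\tau$ is regular, and let $\tau_m$ be the first regular
tunnel in its cabling sequence. The principal pair of $\tau_m$ is
$\{\tau_{m-2},\tau_{m-1}\}$. Assign numbers $a$ and $b$ to these two
disks, and assign to each later $\tau_i$ the sum of the numbers on its
principal pair. The number assigned to $\tau$ is the value $F_\tau(a,b)$ of
the {\it Fibonacci function\/} of $\tau$. The formula of \cite{CM3} is
\[
b_0(K_\tau)=F_\tau\bigl(b_0(K_{\tau_{m-2}}),\,b_0(K_{\tau_{m-1}})\bigr).
\]

\begin{theorem}\label{thm:main}
Let $\tau$ be a regular tunnel of a knot $K$ in $S^3$, and let $\tau_m$ be
the first regular tunnel in its cabling sequence. Suppose that neither
$K_{\tau_{m-2}}$ nor $K_{\tau_{m-1}}$ is a torus knot. Then the following hold.
\begin{enumerate}
\item $b_1(K)=F_\tau(1,1)$.
\item $K$ has a $(1,b_1(K))$-splitting whose torus contains the tunnel
as an arc joining two points of $K$.
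\end{enumerate}
\end{theorem}

The function $F_\tau$ records only which disk is retained at each step.
So for these knots $b_1$ does not depend on the slopes of the cablings,
and Johnson's question has an affirmative answer.

The hypothesis is a mild one. By \cite{CM2}, a tunnel of a torus knot has
a cabling sequence which starts with a $(2,k)$-torus knot, and all its
later slopes are odd integers. Hence the hypothesis holds whenever the
$2$-bridge knot $K_{\tau_0}$ is not a torus knot, whatever the rest of the
sequence is. It cannot be omitted; see Section \ref{sec:examples}.

Theorem \ref{thm:main} is the combination of two bounds, which apply more
widely. Let $h:S^3\to[-1,1]$ be a height function such that $h^{-1}(\pm1)$
are the cores of a genus one Heegaard splitting and the other levels are
parallel tori. A knot is in {\it Morse position\/} if it misses the two cores
and the restriction of $h$ to it is a Morse function. A knot has a
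$(1,n)$-splitting if and only if it has a Morse position with $n$ maxima.
In such a position every regular level meets the knot in at most $2n$ points.

For $0\le j\le n$, assign $1$ to both members of the principal pair of
$\tau_j$, and apply the sum rule to $\tau_j,\dots,\tau_n$.
Let $N_j(\tau)$ be the number assigned to $\tau$.
Thus $N_m(\tau)=F_\tau(1,1)$.

\begin{theorem}\label{thm:lower}
Let $\tau$ be a tunnel of a non-trivial knot $K$. Suppose that the principal
pair of $\tau_j$ contains no toric disk. Then in every Morse position of $K$,
some regular level meets $K$ in at least $2N_j(\tau)$ points.
In particular $b_1(K)\ge N_j(\tau)$.
\end{theorem}

\begin{proposition}\label{prop:upper}
If $\tau$ is a regular tunnel of $K$, then $K$ has a
$(1,F_\tau(1,1))$-splitting whose torus contains the tunnel as an arc joining
two points of $K$.
\end{proposition}

Theorem \ref{thm:main} follows by taking $j=m$. For $j=n$,
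Theorem \ref{thm:lower} says that every tunnel of a non-trivial $(1,1)$-knot
has a toric disk in its principal pair. This agrees with the first two
alternatives of \cite[Theorem 1.1]{GH}.

When $K_{\tau_{m-2}}$ or $K_{\tau_{m-1}}$ is a torus knot, our two bounds
need not agree, and we do not determine $b_1(K)$.

\medskip
\noindent{\bf Question.} What is $b_1(K)$ in this remaining case, and can
the tunnel be levelled in a splitting which realizes it?
\medskip

Section \ref{sec:disks} prepares some facts on disks in $W_1$.
Proposition \ref{prop:upper} is proved in Section \ref{sec:upper}, by carrying
the efficient cabling of \cite{CM3} over to tori.
Sections \ref{sec:handlebody} through \ref{sec:proof} prove
Theorem \ref{thm:lower}, and do not use Section \ref{sec:upper}.
The plan is to single out one side of every level torus which meets $K$ in
few points, in such a way that the choice cannot change as the torus sweeps
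across $S^3$. The idea of choosing a large side for all small separations
is borrowed from the tangles of graph minor theory \cite{RoS}.
To make the choice we simplify the torus by surgery in $W_2$.
Torus knots are the obstruction to carrying this out.

\section{Disks in a handlebody of genus two}\label{sec:disks}

Disks in $W_1$ are properly embedded, and are usually identified with their
isotopy classes. In particular parallel disks count as disjoint.
A disk is {\it trivial\/} if it is boundary parallel, and {\it essential\/}
otherwise. Let $\D$ be the complex whose vertices are the non-separating disks
and whose simplices are the disjoint collections of them. We use the following
known facts; see \cite{CM1} and \cite[Sections 1--3]{CM3}.

\begin{enumerate}
\item[(D1)] Starting from any one of its triangles, $\D$ is obtained by
repeatedly attaching a triangle along a single edge, the third vertex being
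new. If we start from a triangle of primitive disks, then the principal pair
of a non-primitive disk is the edge along which it is attached. This edge
separates the disk from all primitive disks not on the edge.
\item[(D2)] An essential separating disk $z$ cuts $W_1$ into two solid tori.
Their meridian disks $p$ and $q$ span an edge, which we call the {\it type\/}
of $z$. The only essential disks disjoint from $z$ are $p$, $q$ and $z$.
Hence the essential members of a disjoint family of disks are among the
vertices of a triangle, or among such a triple $p,q,z$.
\item[(D3)] Suppose that the boundaries of three disks cobound a pair of pants
in $H$. Then the disks span a triangle, or two are copies of a vertex $p$ and
the third is separating with $p$ in its type, or two are parallel and the
third is trivial.
\item[(D4)] A vertex $u$ is primitive if and only if $\bdd u$ misses some
meridian disk of $W_2$.
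\end{enumerate}

Let $z$ be an essential separating disk. By (D4), if $\bdd z$ misses a
meridian disk of $W_2$, then its type contains a primitive disk.
If $\bdd z$ bounds a disk in $W_2$, then both members of its type are primitive.

\begin{definition}
Let $u$ be a vertex of $\D$. Choose a triangle containing $u$, give $u$ the
{\it weight\/} $0$, and give the other two vertices the weight $1$.
Build $\D$ from this triangle as in (D1), and give each new vertex the sum of
the weights on the edge along which it is attached. Denote the weight by $w_u$.
Set $w_u(z)=2\min\{w_u(p),w_u(q)\}$ for an essential separating disk $z$ of type
$\{p,q\}$, and give trivial disks the weight $0$. If a closed surface $C$ in
$S^3$ meets $W_1$ in disks, we call these the {\it disks of $C$}, and write
$w_u(C)$ for the sum of their weights.
\end{definition}

\begin{lemma}\label{lem:weights}
Write $w=w_u$.
\begin{enumerate}
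\item A disk has weight at most $1$ if and only if it is disjoint from $u$.
It has weight $1$ if and only if it is a vertex adjacent to $u$.
\item If the boundaries of disks $a,b,c$ cobound a pair of pants in $H$, then
$w(c)\le w(a)+w(b)$.
\item Let $C$ be a closed surface meeting $W_1$ in disks. If $C$ has just one
essential disk, then this disk is separating. If it has more than one, then
$2w(\mu)\le w(C)$ for every disk $\mu$ of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
A new vertex adjacent to $u$ receives $0+1$, and any other new vertex receives
the sum of two positive weights. This gives (1). In each triangle one weight
is the sum of the other two, so (2) follows from (D3).

The disks of $C$ add up to zero in $H_2(W_1,H;\mathbb{Z}/2)$. So if the
essential ones are among the vertices of a triangle, then the three vertices
occur with the same parity. If they are among $p,q,z$, then $p$ and $q$ each
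occur an even number of times. This proves the first claim of (3).
The inequality is clear if $\mu$ is trivial or occurs twice.
If $\mu$ is non-separating and occurs once, then the other two vertices of a
triangle occur too. If $\mu$ is separating and occurs once, then a member of
its type occurs twice. In both cases we apply (2).
\end{proof}

Now let $\tau$ and $j$ be as in Theorem \ref{thm:lower}. Let $\{x,y\}$ be the
principal pair of $\tau_j$, and set $N=N_j(\tau)$. Let $\Out$ consist of $x$,
$y$ and the vertices of the component containing $\tau$ of the complement of the
edge $\{x,y\}$ in $\D$. An essential disk is {\it outer\/} if it belongs to
$\Out$, or is separating and has its type contained in $\Out$.

\begin{lemma}\label{lem:outer}
\leavevmode
\begin{enumerate}
\item $N=w_\tau(x)+w_\tau(y)$.
\item No member of $\Out$ is toric.
\item An essential disk which is disjoint from an outer disk other than $x$ and
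$y$ is itself outer.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ be the numbering which defines $N_j(\tau)$, and let $w=w_\tau$.
Suppose that $\{p,q\}$ and $\{p,r\}$ are consecutive principal pairs.
Then $f(r)=f(p)+f(q)$ and $w(q)=w(p)+w(r)$. Hence
\[
w(p)f(q)+w(q)f(p)=w(p)f(r)+w(r)f(p).
\]
This quantity is $w(x)+w(y)$ on the pair $\{x,y\}$, and is $f(\tau)=N$ on the
principal pair of $\tau$.

(2) Let $\mu\in\Out-\{x,y\}$. Then $\mu$ is regular, and $x$ and $y$ occur in
its cabling sequence. By \cite{BRZ} and \cite{Mo}, a regular tunnel of a torus
knot is its middle tunnel. By \cite{CM2}, all knots in the cabling sequence
of a middle tunnel are torus knots. Since $x$ is not toric, neither is $\mu$.

(3) This is immediate from (D1) and (D2).
\end{proof}

\section{An upper bound}\label{sec:upper}

In this section we move $W_1$ by isotopies of $S^3$, and count a level arc at
the top or bottom of a strand as one critical point.
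A {\it rose\/} for an edge $\{p,q\}$ of $\D$ is a spine of $W_1$ with one vertex
and two loops, dual to $p$ and $q$. The loops are the knots $K_q$ and $K_p$.
The rose is {\it good\/} if both loops are in Morse position and the vertex is a
maximum of both or a minimum of both.

Suppose that a theta graph is a spine of $W_1$, that its cycles are in Morse
position, and that an edge $e$ has a minimum in its interior.
Slide both vertices along $e$ to this minimum. We obtain a good rose for the
disks dual to the other two edges. Its loops run parallel along $e$, and have
as many maxima as the two cycles containing $e$. We call this
{\it contracting\/} $e$.

\begin{lemma}\label{lem:base}
If $\{\pi,p,q\}$ is a triangle and $\pi$ is primitive, then $\{p,q\}$ has a good
rose with one maximum on each loop.
\end{lemma}

\begin{proof}
Cutting $W_1$ along $\pi$ gives an unknotted solid torus, which we take to be
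$U=h^{-1}[1/2,1]$. The rest of $W_1$ is a neighborhood of an arc $e$ in the
complementary solid torus. A primitive disk has a dual disk in $W_2$, whose
boundary crosses $\bdd\pi$ once \cite{CM1}. So $e$ is boundary parallel, and we
may assume that its only critical point is a minimum.

The disks $p$ and $q$ are meridian disks of $U$ which separate the two ends of
$e$. Isotope $U$ so that they become standard. This inserts a monotone
two-string braid at the ends of $e$. Extend $e$ radially to the core of $U$, and
push the core down to a level circle. We obtain the theta graph dual to
$\{\pi,p,q\}$, in which two edges are level and the third has a single minimum
and no other critical point. Now contract the third edge.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\{p,q,r\}$ be a triangle. Suppose that $\{p,q\}$ has a good rose in which
$K_p$ has $a$ maxima and $K_q$ has $b$ maxima.
\begin{enumerate}
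\item $K_r$ has a Morse position with $a+b$ maxima in which the tunnel $r$ is a
level arc joining two regular points of $K_r$.
\item $\{p,r\}$ has a good rose in which $K_p$ has $a$ maxima and $K_r$ has
$a+b$ maxima.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may assume that the vertex is a maximum. Take a small ball about
it, which the rose enters along four strands from below. The disk $r$ corresponds
to a curve on the boundary sphere separating the four points into two pairs.
The four-string braid group acts transitively on such curves.
So the theta graph $e_p\cup e_q\cup e_r$ dual to $\{p,q,r\}$ is obtained by
replacing the contents of the ball with a monotone braid, capped by two arches
whose tops are joined by the level arc $e_r$.

The cycle $K_r=e_p\cup e_q$ has $(a-1)+(b-1)+2$ maxima, and the cycle
$K_p=e_q\cup e_r$ has $a$. Lowering $e_r$ a little gives (1).
Both ends of $e_q$ are at the tops of the arches, so $e_q$ has a minimum in its
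interior. Contracting $e_q$ gives (2).
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:upper}.}
The disks $\tau_{m-2}$ and $\tau_{m-1}$ span a triangle with a primitive disk.
Apply Lemma \ref{lem:base} to this triangle, and then Lemma \ref{lem:step} along
the cabling sequence. We obtain a Morse position of $K$ with $F_\tau(1,1)$
maxima, in which the tunnel lies in a level $T$. Pull each maximum below $T$ up
through $T$ along an ascending arc which avoids $K$ and the tunnel.
Likewise pull each minimum above $T$ down. No critical point is created, and $T$
becomes the required splitting. \qed

\section{Surfaces in a handlebody}\label{sec:handlebody}

Let $F$ be a compact surface properly embedded in a handlebody $W$. Suppose that
the components of $W-F$ are colored black and white, so that the color changes
across $F$. Consider an embedded disk $\Delta$ with $\Delta\cap F=\alpha$,
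$\Delta\cap\bdd W=\beta$ and $\bdd\Delta=\alpha\cup\beta$, where either $\alpha$
and $\beta$ are arcs, or $\alpha$ is a circle and $\beta$ is empty.
We call $\Delta$ a {\it surgery disk\/} if $\alpha$ is {\it essential}, that is,
cuts off no disk from $F$. The {\it corners\/} of $\Delta$ are the points of
$\alpha\cap\beta$, and its {\it color\/} is that of its interior.

The next lemma is a form of a familiar argument, which goes back to \cite{Ga}
and \cite{RS}; compare \cite{HS} and \cite{Ba}. We include a proof.

\begin{lemma}\label{lem:connected}
Suppose that $F$ meets every meridian disk of $W$. Then $F$ has a surgery disk.
Any two surgery disks are joined by a finite sequence of surgery disks in which
consecutive members are disjoint.
\end{lemma}

\begin{proof}
First let $\Delta$ and $\Delta'$ be transverse surgery disks of the same color.
It suffices to find a surgery disk of this color which is disjoint from $\Delta$
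and meets $\Delta'$ in fewer components than $\Delta$ does. If there is a circle
of intersection, do surgery on $\Delta$ along an innermost disk of $\Delta'$.
Otherwise there is an outermost disk $\delta$ of $\Delta'$ containing at most one
corner of $\Delta'$. Surgery on $\Delta$ along $\delta$ gives two disks.
If $\delta$ misses $F$, then one of them has the same $\alpha$ as $\Delta$.
If $\delta$ meets $F$, then each of them meets $F$ in a single arc or circle.
These cannot both be inessential, since $\alpha$ is essential.
In either case one of the two disks is as required.

Call an arc or circle in $F$ black or white if it is the $\alpha$ of a surgery
disk of that color. Let $E$ be a meridian disk transverse to $F$.
Some component of $E\cap F$ is essential in $F$, for otherwise cut and paste
would give a meridian disk disjoint from $F$. Among the essential components,
let $\alpha$ be a circle innermost in $E$, or an outermost arc if there is no
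circle. The subdisk of $E$ cut off by $\alpha$ meets $F$ elsewhere only in
inessential curves. Removing these by cut and paste along innermost and outermost
disks of $F$, we obtain a surgery disk. Thus $E\cap F$ always contains a black
or a white curve.

It remains to show that if there are surgery disks of both colors, then there is
a disjoint pair of different colors. Suppose not. Then a black curve and a white
curve cannot be isotoped apart in $F$, so all the colored curves of $E\cap F$ have
the same color. A generic isotopy of $E$ has finitely many tangencies with $F$ or
$\bdd F$. The intersections just before and just after a tangency can be isotoped
apart in $F$, so the color is the same for all positions of $E$.

On the other hand, let $\Delta$ be any surgery disk, and extend it slightly
across $F$. An ambient isotopy carries a small subdisk of $E$ onto the extended
disk. (If $\beta\ne\emptyset$, we take the subdisk at the boundary of $E$.)
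After this isotopy $E\cap F$ contains the curve $\alpha$ of $\Delta$.
So both colors occur, a contradiction.
\end{proof}

\section{Spheres and tori meeting $W_1$ in disks}\label{sec:systems}

A {\it system\/} is a closed surface $S$ in $S^3$, possibly empty and transverse
to $H$, whose components are spheres or unknotted tori and which meets $W_1$ in
disks. It is determined up to isotopy by $F=S\cap W_2$. The components of $S^3-S$
are its {\it regions}, and the regions of a single component are its
{\it sides}. Each component and each region has connected intersection with $W_2$.

Let $\kappa(S)$ be the sum of $1-2\chi$ over the components of $F$ with $\chi\le0$.
Surgery on $F$ along a surgery disk strictly decreases this number.

A component is {\it trivial\/} if it has no essential disk. It then has a side
which misses a spine of $W_1$. A {\it reducing sphere\/} is a sphere component with
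exactly one essential disk. The boundary of that disk also bounds a disk in $W_2$.
So it is separating, and both members of its type are primitive.

Let $\Delta$ be a disk in $W_2$ as in Section \ref{sec:handlebody}, with $\alpha$
lying on a component $C$. For the moment we allow $\alpha$ to be inessential.
We say that $\Delta$ is {\it tame\/} if, after surgery on $F$ along $\Delta$, every
boundary curve bounds a disk in $W_1$. Capping off these curves then gives a new
system $S_\Delta$. The components which replace $C$ are said to be
{\it produced\/} by $\Delta$. There are three cases.
\begin{itemize}
\item $\Delta$ is a {\it compression\/}: $\beta$ is empty. The disks of $C$ are
shared among the components produced.
\item $\Delta$ is a {\it band\/}: $\beta$ joins two different disks $a$ and $b$ of
$C$. The surface $C$ changes by an isotopy, and $a$ and $b$ are replaced by one
disk $c$.
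\item $\Delta$ is a {\it loop\/}: both ends of $\beta$ lie on one disk $a$.
If $\Delta$ is tame, then $a$ is replaced by two disks $b$ and $c$, and $C$ is
compressed along the union of $\alpha$ and an arc in $a$.
\end{itemize}
Compressions and bands are always tame. For a band or a tame loop, the boundaries
of $a,b,c$ cobound a pair of pants. In every case each disk of $S_\Delta$ is
disjoint from each disk of $S$.

Each region $R'$ of $S_\Delta$ {\it arises from\/} a region $R$ of $S$.
That is, $R'\cap W_2$ is obtained from $R\cap W_2$ by doing nothing, by attaching
a neighborhood of $\Delta$, or by cutting along $\Delta$ and taking a component.
The image of $\pi_1(R'\cap W_2)$ in $\pi_1(W_2)$ is therefore conjugate into that
of $\pi_1(R\cap W_2)$.

\begin{lemma}\label{lem:tame}
Suppose that $S$ has an essential disk and that $\Delta$ is not tame. Then there
is a toric disk $v$ such that every essential disk of $S$ is $v$, or is separating
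with $v$ in its type.
\end{lemma}

\begin{proof}
The disk $\Delta$ is a loop. Let $Q$ be the piece of $W_1$, cut along $S$, whose
boundary contains $\beta$. Let $\gamma$ be the union of $\beta$ and an arc in $a$.
The two new boundary curves are isotopic to $\gamma$ in $\bdd Q$, so $\gamma$ bounds
no disk in $Q$. Since $S$ has an essential disk, $Q$ is a solid torus.
By (D2), its core is $K_v$ for a vertex $v$ such that every essential disk of $S$ is
$v$ or is separating with $v$ in its type.

The knot $\gamma$ is isotopic across $\Delta$ into $C$, so it is trivial or a torus
knot. It is also a non-meridional essential curve on $\bdd Q$. If it is a longitude,
then it is isotopic to $K_v$. Otherwise it is a proper cable of $K_v$, and $K_v$ must
be trivial, since $\gamma$ is not a satellite knot. In both cases $v$ is toric.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $\Delta$ be a tame surgery disk on $C$ which produces no reducing sphere, and let
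$C'$ be a component which it produces. Write $w=w_u$, where $u$ is any vertex.
\begin{enumerate}
\item If $C'$ and $C$ have the same genus, then $w(C')\le w(C)$.
\item If $C$ is a torus with two non-parallel non-separating disks, then
$w(C')\le 2w(C)$.
\item If $C$ is a non-trivial torus with $w(C)=0$, then $w(C')\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a compression or a band we have $w(C')\le w(C)$, by Lemma \ref{lem:weights}(2).
So let $\Delta$ be a loop.

Suppose that it produces two components $C_b$ and $C_c$, containing $b$ and $c$
respectively, and that $C'=C_b$. Let $B$ and $B'$ be the total weights of the other
disks of $C_b$ and $C_c$. Then $w(C)=B+B'+w(a)$.
If $C_b$ has the same genus as $C$, then $C_c$ is a sphere which is not reducing.
Lemma \ref{lem:weights}(3) gives $w(c)\le B'$, and hence
\[
w(C_b)=B+w(b)\le B+w(a)+w(c)\le w(C).
\]
Otherwise $C_b$ is a sphere which is not reducing. Then $w(b)\le B$, and so
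$w(C_b)\le 2w(C)$. All three claims follow in this case.

Suppose that it produces one component. Then $C$ is a torus, $C'$ is a sphere, and
\[
w(C')=w(C)-w(a)+w(b)+w(c)\le w(C)+2w(b).
\]
For (2) we need $2w(b)\le w(C)$. Let $p$ and $q$ be non-parallel non-separating disks
of $C$. If $C$ also has the third vertex of a triangle, then $b$ is trivial or parallel
to a disk of $C$, and we use Lemma \ref{lem:weights}(3). If not, then $p$ and $q$ each
occur at least twice in $C$. Since $b$ is disjoint from both, we have
$w(b)\le w(p)+w(q)$, as required.

In (3), an essential disk of $C$ is $u$ or is separating with $u$ in its type.
The disks $b$ and $c$ are disjoint from it, and hence from $u$. So each has weight
at most $1$.
\end{proof}

\section{Large sides}\label{sec:large}

For a vertex $u$, let $G_u=\pi_1(S^3-K_u)$. This is the quotient of $\pi_1(W_2)$ by
the normal closure of $\bdd u$. A region $R$ of a system is {\it $u$-small\/} if the
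image of $\pi_1(R\cap W_2)$ in $G_u$ is cyclic, and {\it $u$-large\/} otherwise.
Pushing a trivial disk out of $W_1$ does not affect this.
A region which lies in a $u$-small region of another system, or which arises from one
by surgery, is $u$-small.

\begin{definition}
Let $u$ be a vertex which is not toric. A component $C$ of a system is
{\it $u$-settled\/} if $w_u(C)\le\chi(C)$ and $C$ is not a reducing sphere.
It is {\it settled\/} if it is $u$-settled for some such $u$.
A system is settled if all its components are.
\end{definition}

By Lemma \ref{lem:weights}(3), every disk of a $u$-settled component has weight at
most $1$, and so is disjoint from $u$. A trivial component is $u$-settled for every
non-toric $u$.

\begin{lemma}\label{lem:large}
Suppose that all components of $S$ are $u$-settled for the same $u$. Then each component
has exactly one $u$-large side. The system $S$ has exactly one $u$-large region, and it
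lies on the $u$-large side of every component.
\end{lemma}

\begin{proof}
There is a spine of $W_1$ which contains $K_u$ as a cycle, meets each essential disk of
$S$ once, and misses the trivial ones. Then $K_u$ meets each component $C$ in $w_u(C)$
points. For a region $R$, any loop in $R-K_u$ can be pushed off the spine and into $W_2$.
So $\pi_1(R\cap W_2)$ and $\pi_1(R-K_u)$ have the same image in $G_u$.

The knot $K_u$ is non-trivial, so $G_u$ is not cyclic. It is prime, because it has tunnel
number one \cite{N,Sc}. Hence each component $C$ has a side $B$ which is a ball or solid
torus missing $K_u$, or a ball meeting $K_u$ in one unknotted arc. The side $B$ is $u$-small,
and $\pi_1(C-K_u)$ maps onto $\pi_1(\overline B-K_u)$. By van Kampen's theorem the other side
carries all of $G_u$, and is $u$-large.

Two $u$-large sides cannot be disjoint, since one would lie in a $u$-small side.
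As the dual graph of $S$ is a tree, some region $R$ lies on all the $u$-large sides.
Its complement is a disjoint union of closed sides $\overline B$ as above.
So $R$ carries all of $G_u$, and every other region is $u$-small.
\end{proof}

\begin{lemma}\label{lem:inherit}
Let $\Delta$ be a tame surgery disk on a non-trivial $u$-settled component $C$, and suppose
that it produces no reducing sphere. Then the components produced are $u$-settled.
The $u$-large region of their union arises from the $u$-large side of $C$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:monotone}(1) and (3). The second holds because a
region arising from the $u$-small side is $u$-small.
\end{proof}

The next lemma shows that different vertices give compatible answers.

\begin{lemma}\label{lem:agree}
Let $C$ and $C'$ be two components of a system. Suppose that $C$ is $u$-settled and $C'$ is
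$u'$-settled. Then the $u$-large side $U$ of $C$ meets the $u'$-large side $U'$ of $C'$.
\end{lemma}

\begin{proof}
Take a counterexample with $\kappa(C\cup C')$ least. The side of $C$ opposite to $U$ contains
$U'$, so it is $u'$-large. This has three consequences.

First, $u\ne u'$. Second, $C$ is not trivial, because the side of a trivial component which
misses a spine is small for every vertex, and the other side is $U$.
Third, $C$ is not a sphere whose essential disks are just two parallel non-separating disks.
Suppose that it is, and push its trivial disks out of $W_1$. One side $B$ of $C$ then meets $W_1$
in the cylinder between the two disks, and $B\cap W_2$ is a knot exterior.
The annulus $C\cap W_2$ is incompressible in $W_2$, since $S^3$ contains no non-separating
sphere. So the knot group $\pi_1(B\cap W_2)$ embeds in a free group, and is cyclic.
Thus $B$ is both $u$-small and $u'$-small, which is impossible.
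The second and third statements hold for $C'$ as well.

The surface $(C\cup C')\cap W_2$ has no disk or sphere component. Since $W_2$ is a handlebody,
it has a surgery disk $\Delta$. We may assume that $\Delta$ lies on $C$.

We claim that $\Delta$ is tame. Otherwise let $v$ be the toric disk given by Lemma \ref{lem:tame}.
Since $v\ne u$, we have $w_u(v)\ge1$. If $C$ had no essential separating disk, it would be a
sphere whose essential disks are two copies of $v$, which we have excluded. So $C$ has an essential
separating disk. This disk is disjoint from $u$, so its type is $\{v,u\}$.
Likewise $C'$ has one of type $\{v,u'\}$. The two disks are disjoint, so $u=u'$, a contradiction.

Next, $\Delta$ produces no reducing sphere. Suppose that it produces one, with essential disk $z$ of
type $\{p,q\}$. Then $p$ and $q$ are primitive, so neither is $u$, and $z$ is not disjoint from $u$.
The essential disks of $C$ are disjoint from both $z$ and $u$, so they are copies of $p$ and $q$.
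Each has weight $1$. Hence $C$ is a sphere whose essential disks are two copies of $p$ or two copies
of $q$, which we have excluded.

Now Lemma \ref{lem:inherit} applies. The $u$-large region of the components produced arises from $U$.
The set $C'\cup U'$ lies in a region which arises from the other side of $C$.
Some component $C''$ produced by $\Delta$ separates these two regions, and its $u$-large side misses
$U'$. Then $C''$ and $C'$ form a counterexample with smaller $\kappa$.
\end{proof}

Applying the lemma to two parallel copies of a settled component, we see that its $u$-large side does
not depend on $u$. We call it the {\it large side}. By the lemma again, a settled system has a unique
region which lies on the large side of every component. We call it the {\it large region}.
The large region of the empty system is $S^3$.

\begin{lemma}\label{lem:region}
Let $S$ be settled, and let $\Delta$ be a tame surgery disk on a non-trivial component which produces no
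reducing sphere. Then $S_\Delta$ is settled, and its large region arises from the large region of $S$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:inherit}, $S_\Delta$ is settled. Let its large region arise from $R$.
Then $R$ is on the large side of each component not affected by $\Delta$.
It is on the large side of the remaining component by Lemma \ref{lem:inherit}.
\end{proof}

\section{Proof of the lower bound}\label{sec:proof}

Let $\tau$, $x$, $y$ and $N$ be as in Section \ref{sec:disks}. A system is {\it outer\/} if all its
essential disks are outer. A component $C$ is {\it light\/} if it is a torus with $w_\tau(C)<2N$ or a
sphere with $w_\tau(C)<4N$.

\begin{lemma}\label{lem:terminal}
A light component whose essential disks are all copies of $x$ and $y$ is settled.
\end{lemma}

\begin{proof}
Suppose that $C$ has $i$ copies of $x$ and $k$ copies of $y$. Both numbers are even, so $C$ is not a
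reducing sphere. We have $w_y(C)=i$, $w_x(C)=k$ and
\[
w_\tau(C)=i\,w_\tau(x)+k\,w_\tau(y)\ge \min\{i,k\}\,N
\]
by Lemma \ref{lem:outer}(1). Hence $\min\{i,k\}=0$ for a torus, and $\min\{i,k\}\le2$ for a sphere.
So $C$ is $x$-settled or $y$-settled.
\end{proof}

From now on the regions of a system are colored black and white, so that the color changes across each
component. In $S_\Delta$ a region receives the color of the region from which it arises.
To {\it reduce\/} a system, we delete its trivial components and keep the colors along a spine of $W_1$
which misses them. For a settled system this does not change the color of the large region.
We write $S|\Delta$ for the reduction of $S_\Delta$.

Let $\A$ be the set of reduced colored systems which either are settled, or are outer and have each
component light or settled.

\begin{lemma}\label{lem:closed}
Let $S\in\A$ be outer, and let $\Delta$ be a surgery disk for $S$. Then $\Delta$ is tame and produces no
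reducing sphere, and $S|\Delta\in\A$. If $S$ is not settled, then $S$ has an essential disk other than $x$
and $y$, and $S|\Delta$ is outer.
\end{lemma}

\begin{proof}
The system $S$ is non-empty and reduced, so it has an outer disk. By Lemmas \ref{lem:outer}(2) and
\ref{lem:tame}, $\Delta$ is tame. An essential separating disk of $S_\Delta$ is disjoint from an outer disk,
so its type contains a member of $\Out$. Hence no reducing sphere is produced.
If $S$ is settled, then so is $S|\Delta$ by Lemma \ref{lem:region}.

Suppose that $S$ is not settled. By Lemma \ref{lem:terminal} it has an essential disk other than $x$ and $y$.
By Lemma \ref{lem:outer}(3), $S|\Delta$ is outer. Let $\Delta$ lie on $C$.
If $C$ is settled, then so are the components produced. Otherwise $C$ is light.
If in addition $C$ is a torus, then it has two non-parallel non-separating disks, since otherwise $w_u(C)=0$
for some $u\in\Out$. So the components produced are light by Lemma \ref{lem:monotone}(1) and (2).
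\end{proof}

\begin{proposition}\label{prop:color}
One can assign a color $\col(S)$ to each $S\in\A$ so that the following hold.
\begin{enumerate}
\item If $S$ is settled, then $\col(S)$ is the color of its large region.
\item If $S$ is outer and $\Delta$ is a surgery disk for $S$, then $\col(S|\Delta)=\col(S)$.
\end{enumerate}
\end{proposition}

Note that (2) allows us to push trivial disks out of $W_1$ without changing the color.
Indeed, an innermost trivial disk is removed by compressing along a curve parallel to its boundary and then reducing.

\begin{proof}
For settled systems we take (1) as the definition, and (2) holds by Lemma \ref{lem:region}.
For the others we use induction on $\kappa$.

Let $S\in\A$ be unsettled. It has an outer disk. By (D4) and Lemma \ref{lem:outer}(2), $S\cap W_2$ meets every
meridian disk of $W_2$. So Lemma \ref{lem:connected} applies. We want to define $\col(S)$ by (2), and for this it
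suffices to prove
\[
\col(S|\Delta_1)=\col(S|\Delta_2)
\]
for disjoint surgery disks $\Delta_1$ and $\Delta_2$. Write $T_i=S_{\Delta_i}$ and $S_i=S|\Delta_i$.
By Lemma \ref{lem:closed}, $S_1$ and $S_2$ are outer members of $\A$.

Suppose first that $S_1$ and $S_2$ are both empty. A compression or a loop cannot remove all the essential disks.
So $S$ has exactly two essential disks, these are parallel, and both $\Delta_i$ are bands which join them through
the piece of $W_1$ between them. Then both $S_i$ have the color opposite to that of this piece.

We may therefore assume that one of $T_1$ and $T_2$ has an outer disk. By Lemma \ref{lem:tame}, the remaining disk
$\Delta_i$ is tame for that system. So we can perform both surgeries, and obtain a system $T_{12}$.
Each disk of $T_{12}$ is disjoint from an outer disk. In particular $T_{12}$ contains no reducing sphere.
Let $S_{12}$ be its reduction. We will show that $S_{12}\in\A$ and $\col(S_{12})=\col(S_1)$.
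The same argument applies to $S_2$, and this will complete the proof.
Let $C$ be the component of $T_1$ which contains the curve $\alpha_2$ of $\Delta_2$.

\medskip
\noindent{\bf Case 1.} $C$ is non-trivial, and $\alpha_2$ is essential in $C\cap W_2$.

Then $\Delta_2$ is a surgery disk for $S_1$, and $S_{12}=S_1|\Delta_2$. We apply Lemma \ref{lem:closed} and the
induction hypothesis.

\medskip
\noindent{\bf Case 2.} $C$ is non-trivial, and $\alpha_2$ cuts off a disk $\delta$ from $C\cap W_2$.

The union $\delta\cup\Delta_2$ is a sphere or a properly embedded disk in $W_2$.
If it is a disk, then its boundary is inessential in $H$, because $T_{12}$ contains no reducing sphere.
So it cuts off from $W_2$ a ball which meets $H$ in at most a disk. This ball cannot contain a connected surface with
a boundary curve essential in $H$. Hence the surgery moves $C$ by an isotopy across the ball, in the complement of the
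other non-trivial components, and splits off a trivial component. Thus $S_{12}$ is isotopic to $S_1$, with the same coloring.

\medskip
\noindent{\bf Case 3.} $C$ is trivial.

If $\Delta_2$ creates no essential disk, then $S_{12}=S_1$. Otherwise $\Delta_2$ is a loop at a trivial disk, and it
creates two parallel essential disks $b$ and $c$. If it produced two components, then one of them would be a reducing
sphere. So $C$ is a torus, $\Delta_2$ produces a single sphere $C'$, and $S_{12}=S_1\cup C'$.
The disk $b$ is disjoint from some $u\in\Out$, so $C'$ is $u$-settled.

Let $V$ be the side of $C$ which misses a spine. It is an unknotted solid torus. The disk $\Delta_2$ lies outside $V$,
because $\bdd b$ is essential in $H$. One side $B$ of $C'$ is obtained from $V$ by attaching a $2$-handle along a longitude,
and $B$ contains no component of $S_1$. After the trivial disks are pushed out of $W_1$, the side $B$ meets $W_1$ in this
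$2$-handle, which is the cylinder between $b$ and $c$, and meets $W_2$ in $V$. Hence $B$ is not the large side of $C'$.
Moreover, a meridian disk of $V$ is a band joining $b$ to $c$, and it makes $C'$ trivial.

If $S_1$ is settled, then so is $S_{12}$. Its large region lies outside $B$, so it has the same color as the large region
of $S_1$. If $S_1$ is not settled, then it has an outer disk other than $x$ and $y$. So $b$ is outer, and $S_{12}$ is an outer
member of $\A$ with $\kappa(S_{12})<\kappa(S)$. Push the trivial disks of $S_{12}$ out of $W_1$, do surgery along the band, and
reduce. The result is $S_1$ with its trivial disks pushed out. By the induction hypothesis $\col(S_{12})=\col(S_1)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:lower}.}
Suppose that $K$ is in a Morse position in which every regular level meets $K$ in fewer than $2N$ points.
Attach the tunnel to two regular points of $K$, and put it in general position. We obtain a theta graph $\Gamma$ which misses
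the two cores. At each vertex, two edges leave in one vertical direction and the third in the other.
We may assume that the vertices and critical points of $\Gamma$ have distinct heights.
(If two critical points of $K$ have the same height, we separate them by a small perturbation, moving maxima down and minima up.
This can be done without increasing the largest number of points of $K$ in a regular level.)

Choose levels $L_0,L_1,\dots,L_k$ in increasing order, with $L_0$ below $\Gamma$, with $L_k$ above $\Gamma$, and with exactly one
vertex or critical point between consecutive levels. Take $W_1$ to be a thin neighborhood of $\Gamma$.

Each $L_i$ is a system. Color it black below and white above. Its disks are dual to the edges of $\Gamma$, so they are copies of
$\tau$ and of two vertices adjacent to $\tau$. They are outer by Lemma \ref{lem:outer}(3), and
\[
w_\tau(L_i)=|K\cap L_i|<2N .
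\]
Hence the reduction of $L_i$ is an outer member of $\A$.

Of two consecutive levels, the one with more disks has a band which joins two disks across the vertex or critical point between
the levels. Surgery along this band gives the other level, after a trivial disk is pushed out of $W_1$ in the case of a critical
point. By Proposition \ref{prop:color}(2), the reductions of all the $L_i$ have the same color.
But $L_0$ reduces to the empty system colored white, and $L_k$ reduces to the empty system colored black.
This contradiction proves the theorem. \qed

\section{Examples}\label{sec:examples}

Let $K_{\tau_0}$ be the figure-eight knot. Choose $\tau_1$ arbitrarily, and let the principal pair of $\tau_2$ be
$\{\tau_0,\tau_1\}$. Then $m=2$, and the hypothesis of Theorem \ref{thm:main} holds for every continuation of the sequence.

Suppose first that every later cabling retains $\tau_0$. Then
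\[
b_1(K_{\tau_n})=n \qquad (n\ge2)
\]
for all choices of slopes. Here $\tau_n$ is disjoint from $\tau_0$, which is disjoint from a primitive disk.
So the corresponding genus two splittings have Hempel distance at most $3$, and estimates by distance cannot detect these values.
Compare Problems 2.1 and 2.3 of M. Eudave-Mu\~noz in \cite{Go}.

Suppose instead that the principal pair of $\tau_i$ is $\{\tau_{i-2},\tau_{i-1}\}$ for all $i\ge2$.
Then the numbers $b_1(K_{\tau_n})$ for $n=0,1,2,\dots$ are the Fibonacci numbers $1,1,2,3,5,8,\dots$, again for all choices of slopes.

Finally, some hypothesis on torus knots is necessary. The middle tunnels of torus knots have arbitrarily large $F_\tau(1,1)$, by
\cite{CM2}, while torus knots are $(1,1)$-knots. The hyperbolic $(1,1)$-knot in Section 10 of \cite{GH} also has a regular tunnel,
and so do many of the knots constructed in \cite{CM4}. For all these tunnels $b_1=1<F_\tau(1,1)$.

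\end{document}
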